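\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{format=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zn}{\mathbb{Z}_n}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\injdim}{inj.dim}
\DeclareMathOperator{\CM}{\mathsf{CM}}
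\DeclareMathOperator{\refl}{\mathsf{ref}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\NCCR}{\mathsf{NCCR}}
\DeclareMathOperator{\GM}{\mathsf{GM}}

\begin{document}
\title[NCCRs and canonical covers]{Noncommutative crepant resolutions and canonical covers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Cohen--Macaulay normal domain over $\Q$ which has a canonical module. Dao, Iyama, Takahashi and Wemyss showed that a noncommutative crepant resolution (NCCR) forces $R$ to be $\Q$-Gorenstein, and that the NCCRs of $R$ correspond to the gradable NCCRs of a canonical cover. We give a short self-contained proof of their theorem. The first assertion comes from counting the rank one summands of a single module, and the second from the adjunction between induction and restriction. The proof needs no Gabriel covers, skew group rings, completions or determinants.
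\end{abstract}
\maketitle

\section{Introduction}

Passing to a canonical cover is the usual way to turn a question about a $\Q$-Gorenstein singularity into one about a singularity with trivial canonical class. Dao--Iyama--Takahashi--Wemyss \cite{DITW} proved that this step is always available locally for a ring with a noncommutative crepant resolution, and that no resolution is lost in taking it. The purpose of this paper is to derive their theorem from a few elementary observations on direct summands.

\subsection{Summary of Results}
For a commutative noetherian ring $T$, let $\refl T$ be the category of reflexive $T$-modules, and $\CM T$ that of the modules which are maximal Cohen--Macaulay (CM) at each prime of their support. Following \cite{IW}, a nonzero $N\in\refl T$ \emph{gives an NCCR} of $T$ when $\Gamma=\End_T(N)$ lies in $\CM T$ and $\gl\Gamma_\qq=\dim T_\qq$ at each prime $\qq$ in the support of $\Gamma$. Identifying $N$ and $N'$ whenever $\add N=\add N'$, these modules form a set $\NCCR T$. If $T$ is graded by $\Zn=\Z/n\Z$, a module is \emph{gradable} if it admits a compatible grading, and the classes containing such a module form the subset $\NCCR_{\Zn}T$.

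From now on $R$ is a CM normal domain with a canonical module $\omega$, whose reflexive powers are written $\omega^i$. One calls $R$ \emph{$\Q$-Gorenstein} if some $\omega^n$ with $n>0$ is locally free, and \emph{$\Q$-CY} if some such $\omega^n$ is free. In the latter case the least $n$ is the \emph{index}, and each isomorphism $\omega^n\cong R$ makes $S=\bigoplus_{i=0}^{n-1}\omega^i$ a $\Zn$-graded ring, a \emph{canonical cover} of $R$. A \emph{Zariski local canonical cover} is a canonical cover of a $\Q$-CY affine open subset of $\Spec R$. The result to be proved is \cite[Theorem 1.1]{DITW}.

\begin{theorem}[Theorems \ref{QGor} and \ref{bijection}]\label{main}
Suppose that $R$ contains a field of characteristic zero.
\begin{enumerate}
\item If $R$ has an NCCR, then it is $\Q$-Gorenstein, and each of its Zariski local canonical covers is a Gorenstein ring over which some gradable module gives an NCCR.
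\item Let $R$ be $\Q$-CY of index $n$, with a canonical cover $S$. Then there is a bijection
\[
\NCCR R\simeq\NCCR_{\Zn}S.
\]
In particular, $R$ has an NCCR as soon as a gradable module gives an NCCR of $S$.
\end{enumerate}
\end{theorem}

The proof in \cite{DITW} has two halves. To move between $R$ and $S$, it develops the theory of Gabriel covers, identifies $\End_R(N)$ with the Gabriel cover of $\End_S(N)$, and compares their global dimensions. For the $\Q$-Gorenstein property, it appeals to the theory of Gorenstein orders, completes $R$, passes to a basic module, and computes determinants. Two other approaches give parts of the theorem. For affine algebras over an algebraically closed field, Stafford--Van den Bergh \cite{SV} and Ingalls--Yasuda \cite{IY} form a canonical cover of the noncommutative algebra itself. Hirano \cite{H} extends the passage between $R$ and $S$ to small actions of finite groups, working with equivariant modules and skew group rings; he refers to \cite{DITW} for the $\Q$-Gorenstein property and for the surjectivity in (2).

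We never compare the two endomorphism rings. Instead we use the category
\[
\ZZ(M):=\{X\in\refl R\mid\Hom_R(M,X)\in\CM R\}
\]
and the fact that $M$ gives an NCCR exactly when $\ZZ(M)=\add M$ holds locally. This equality makes $\add M$ stable under twisting by $\omega$, and it passes between $R$ and $S$ by adjunction (Theorem \ref{transfer}). Stability also places every $\omega^i$ in $\add\End_R(M)$. Locally that category has only finitely many objects of rank one, so two powers of $\omega$ are isomorphic, and $R$ is $\Q$-Gorenstein.

What is new here is this route; the tools are known. The stability of $\add M$, the use of the trace to split off $\omega^i$, and the two maps in the bijection all come from \cite{DITW}, where the trace serves only to show that $\omega^i$ is CM. The criterion $\ZZ(M)=\add M$ is due to Iyama--Wemyss \cite{IW}, and is recorded for Gorenstein rings in \cite[Proposition 3.5]{SpV}. Rank one summands were counted by Polstra \cite{P} and Martin \cite{M} to bound the torsion in class groups of strongly $F$-regular rings. We include proofs of all of these tools, and assume only textbook facts.

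Section \ref{complements}, which plays no part in the proof of Theorem \ref{main}, recovers the variants in \cite[Theorems 1.3, 3.5 and 3.7]{DITW}. These concern arbitrary characteristic and Gorenstein modifications. For the latter, the bijection turns out to hold even when $n$ is not invertible.

\subsection{Notation}
Modules are finitely generated, except in injective resolutions, and $\add X$ consists of the summands of finite sums of copies of $X$. Let $K$ be the fraction field of $R$, put $(-)^*=\Hom_R(-,R)$, and view $\omega$ as a divisorial ideal. Recall that $\Hom_R(-,\omega)$ is a duality on $\CM R$, and that $\Ext_R^{>0}(-,\omega)$ vanishes there \cite[Theorem 3.3.10]{BH}.

The phrase \emph{in codimension one} means after localising at any prime of $R$ of height at most one. We use the following freely; see \cite[VII \S4]{B} and \cite[\S1.4]{BH}. CM modules are reflexive. A reflexive module $Y$ is free in codimension one, and is the intersection of these localisations. Modules of homomorphisms into $Y$ are reflexive. Any map $X\to Y$ extends uniquely to $X^{**}$, and if it is bijective in codimension one, then the extension is an isomorphism.

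Thus $\nu:=(\omega\otimes_R-)^{**}$ is an autoequivalence of $\refl R$, with $\nu^i\cong(\omega^i\otimes_R-)^{**}$. For $M\in\refl R$ there are isomorphisms
\begin{equation}\label{nu}
\nu^i\End_R(M)\cong\Hom_R(M,\nu^iM),\qquad
\Hom_R(M,\nu M)\cong\Hom_R(\End_R(M),\omega).
\end{equation}
The first is the natural map, and the second sends $f$ to $g\mapsto\tr(fg)$, the trace being taken on $K\otimes_RM$. Both are checked in codimension one, where $M$ and $\omega$ are free.

\section{Covering theory}

This section shows how NCCRs move along a canonical cover. We set up induction and restriction in Section \ref{covers}, prove the criterion for NCCRs in Section \ref{crit section}, and combine the two in Section \ref{transfer section}.

\subsection{Canonical covers}\label{covers}
Suppose that $q\omega^n=R$ for some $n>0$ and $q\in K^\times$, and set
\[
S:=\bigoplus_{i=0}^{n-1}\omega^it^i\subseteq K[t]/(t^n-q),\qquad\deg t=1\in\Zn.
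\]
Every canonical cover has this form. We do not ask that $n$ be minimal, so the setting is preserved when $R$ is localised. If $\pp$ has height at most one, then $\omega_\pp=aR_\pp$ for some $a$, and the element $s=at$ satisfies
\begin{equation}\label{codim1}
S_\pp=\bigoplus_{i=0}^{n-1}R_\pp s^i,\qquad s^n\in R_\pp^\times.
\end{equation}
The first lemma is standard.

\begin{lemma}\label{basic}
Let $Y$ be an $S$-module.
\begin{enumerate}
\item $Y\in\refl S$ if and only if $Y\in\refl R$.
\item Each $\qq\in\Spec S$ has the same height as $\qq\cap R$, and $Y\in\CM S$ if and only if $Y\in\CM R$.
\item If $S\in\CM R$, then $S$ is Gorenstein.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{codim1}, the pairing $S\times S\to S_j$, $(x,y)\mapsto(xy)_j$, is perfect in codimension one. Taking $j=0,1$ gives $\Hom_R(S,R)\cong S\cong\Hom_R(S,\omega)$ as $S$-modules. The first isomorphism identifies $\Hom_S(-,S)$ with $\Hom_R(-,R)$, compatibly with evaluation.\\
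(2) As $S$ is finite and torsion-free over the normal domain $R$, going down and incomparability give the equality of heights. The rest follows since $\depth_{R_\pp}Y_\pp$ is the minimum of $\depth_{S_\qq}Y_\qq$ over the primes $\qq$ above $\pp$.\\
(3) We may take $R$ local. Applying $\Hom_R(S,-)$ to a finite injective resolution of $\omega$ gives a finite injective resolution of the $S$-module $\Hom_R(S,\omega)\cong S$.
\end{proof}

Hence there are induction and restriction functors
\[
F:=(S\otimes_R-)^{**}\colon\refl R\to\refl S,\qquad U\colon\refl S\to\refl R.
\]
Each $FX$ is graded, with component $\nu^iX$ in degree $i$. For $X\in\refl R$ and $Y\in\refl S$ we have
\begin{equation}\label{adjoint}
\Hom_S(FX,Y)\cong\Hom_R(X,UY),\qquad UFX\cong\bigoplus_{i=0}^{n-1}\nu^iX.
\end{equation}
The other composite is described next. Part (2) is the usual averaging argument.

\begin{lemma}\label{FU}
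Let $Y\in\refl S$.
\begin{enumerate}
\item If $Y$ is graded, then $Y\cong F(Y_i)$ as $S$-modules for every $i$. Hence $FUY\cong Y^{\oplus n}$.
\item If $n$ is invertible in $R$, then $Y$ is a summand of $FUY$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In codimension one $S$ has a unit of degree one, so there the multiplication map $S\otimes_RY_i\to Y$ is bijective.\\
(2) Define $\sigma\colon K\otimes_RY\to K\otimes_RFUY$ by
\[
\sigma(y)=\frac1n\sum_{i\in\Zn}t^i\otimes t^{-i}y.
\]
The terms depend only on $i$ modulo $n$, because $t^n\in K^\times$. Shifting $i$ gives $\sigma(ty)=t\sigma(y)$, so $\sigma$ is $S$-linear. The formula is unchanged when $t$ is replaced by the unit $s$ of \eqref{codim1}. Thus $\sigma(Y)\subseteq FUY$ holds in codimension one, and therefore holds. The multiplication map $FUY\to Y$ is a left inverse of $\sigma|_Y$.
\end{proof}

\subsection{A criterion for NCCRs}\label{crit section}
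We begin with a form of the Auslander--Buchsbaum formula.

\begin{lemma}\label{AB}
Let $\Gamma\neq0$ be a module-finite algebra over a noetherian local ring of dimension $d$, and suppose that $\Gamma$ is CM over that ring. Then $\gl\Gamma\ge d$, with equality if and only if all CM $\Gamma$-modules are projective.
\end{lemma}

\begin{proof}
Let $X,Y$ be $\Gamma$-modules. If $x$ is an $X$-regular element of the maximal ideal, then the cokernel of $x$ on $\Ext^j_\Gamma(X,Y)$ embeds in $\Ext^{j+1}_\Gamma(X/xX,Y)$. So when $X$ is CM and $\mathbf{x}$ is a system of parameters, Nakayama's lemma and induction give
\begin{equation}\label{shift}
\Ext^j_\Gamma(X,Y)\neq0\ \Longrightarrow\ \Ext^{j+d}_\Gamma(X/\mathbf{x}X,Y)\neq0.
\end{equation}
Taking $j=0$ and $X=Y=\Gamma$ shows that $\gl\Gamma\ge d$. If equality holds, taking $j=1$ shows that every CM module $X$ is projective. The converse holds since $d$-th syzygies are CM, by the depth lemma.
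\end{proof}

For $T=R$ or $T=S$, and $N\in\refl T$, put
\[
\ZZ(N):=\{Y\in\refl T\mid\Hom_T(N,Y)\in\CM R\}.
\]
In the case $T=R$ of the next result, no cover is assumed to exist.

\begin{proposition}\label{criterion}
Let $0\neq M\in\refl R$, and let $(T,N)$ be either $(R,M)$ or $(S,FM)$. Then $N$ gives an NCCR of $T$ if and only if $\ZZ(N_\pp)=\add N_\pp$ in $\refl T_\pp$ for all $\pp\in\Spec R$.
\end{proposition}

\begin{proof}
Put $\Gamma=\End_T(N)$. By Lemma \ref{basic}(2), either condition makes $\Gamma$ CM over both $R$ and $T$, so we assume this. Now $\gl\Gamma_\pp$ is the maximum of $\gl\Gamma_\qq$ over the primes $\qq$ of $T$ above $\pp$, and $\gl\Gamma_\qq\ge\dim T_\qq=\dim R_\pp$ whenever $\Gamma_\qq\ne0$. Hence $N$ gives an NCCR if and only if $\gl\Gamma_\pp=\dim R_\pp$ for all $\pp$. By Lemma \ref{AB}, it remains to show for local $R$ that $\ZZ(N)=\add N$ if and only if all CM right $\Gamma$-modules are projective.

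This is reflexive equivalence (cf.\ \cite[Lemma 2.5]{IW}). Consider the adjoint functors $(-\otimes_\Gamma N)^{**}$ and $\Hom_T(N,-)$ between $R$-reflexive right $\Gamma$-modules and $\refl T$. In codimension one $N$ is a nonzero free $T$-module, so the unit and counit are bijective there by Morita theory, and thus are isomorphisms. The resulting equivalence matches $\add N$ with the projective modules, and $\ZZ(N)$ with the CM modules.
\end{proof}

\subsection{Application to canonical covers}\label{transfer section}
Call $M\in\refl R$ \emph{stable} if $M\neq0$ and $\nu M\in\add M$. Since $\nu$ is additive, a stable module has $\nu^iM\in\add M$ for all $i\ge0$, and so $\add UFM=\add M$ by \eqref{adjoint}.

\begin{theorem}\label{transfer}
Let $M\in\refl R$ be stable.
\begin{enumerate}
\item If $M$ gives an NCCR of $R$ and $n$ is invertible in $R$, then $FM$ gives an NCCR of $S$.
\item If $FM$ gives an NCCR of $S$, then $M$ gives an NCCR of $R$.
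\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{criterion}, it is enough to take $R$ local and compare the equalities $\ZZ(M)=\add M$ and $\ZZ(FM)=\add FM$.\\
(1) Assume the first. Then for $Y\in\refl S$,
\[
Y\in\ZZ(FM)\overset{\eqref{adjoint}}{\iff}UY\in\ZZ(M)=\add M\iff Y\in\add FM.
\]
The last step holds because $Y$ is a summand of $FUY$ by Lemma \ref{FU}(2), and $UFM\in\add M$.\\
(2) Assume the second. Then for $X\in\refl R$,
\[
X\in\ZZ(M)\iff UFX\in\ZZ(M)\overset{\eqref{adjoint}}{\iff}FX\in\add FM\iff X\in\add M.
\]
The first step holds because $\Hom_R(M,\nu^iX)\cong\Hom_R(\nu^{n-i}M,X)$ lies in $\add\Hom_R(M,X)$ for $0\le i<n$. The last holds because $X$ is a summand of $UFX$, and $UFM\in\add M$.
\end{proof}

\section{NCCRs and $\Q$-Gorenstein Rings}

In this section $R$ is not assumed to have a canonical cover, unless one is mentioned. After a counting lemma we prove Theorem \ref{main}, and then turn to its variants.

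\subsection{Summands of rank one}
The following is the easy case of the Krull--Schmidt argument; compare \cite{P}.

\begin{lemma}\label{count}
If $R$ is local and $X$ is an $R$-module, then $\add X$ contains at most $\rk X$ reflexive modules of rank one, up to isomorphism.
\end{lemma}

\begin{proof}
Let $L_1,\dots,L_k\in\add X$ be pairwise non-isomorphic and reflexive of rank one. We show that their direct sum is a summand of $X$. By induction, $X\cong L_1\oplus\dots\oplus L_{k-1}\oplus X'$. The identity of $L_k$ is a sum of maps, each factoring through one of these $k$ summands. Since $\End_R(L_k)=R$ is local, one of the maps is invertible, so $L_k$ splits off the corresponding summand. This summand must be $X'$, as the $L_j$ are indecomposable.
\end{proof}

\subsection{The main theorem}
The next result is contained in \cite[Proposition 1.2]{DITW}. Here it is read off from the criterion.

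\begin{lemma}\label{stable}
If $M$ gives an NCCR of $R$, then $M$ is stable.
\end{lemma}

\begin{proof}
By \eqref{nu}, $\Hom_R(M,\nu M)$ is the $\omega$-dual of a CM module, and so is CM. Proposition \ref{criterion} then gives $(\nu M)_\pp\in\add M_\pp$ for all $\pp$. The condition $X\in\add M$ is local, being the surjectivity of the composition map $\Hom_R(M,X)\otimes_R\Hom_R(X,M)\to\End_R(X)$.
\end{proof}

\begin{theorem}\label{QGor}
Let $M\in\refl R$ be stable, of rank $r$ invertible in $R$, and put $\Lambda=\End_R(M)$.
\begin{enumerate}
\item As $R$-modules, $\omega^i\in\add\Lambda$ for all $i\ge0$.
\item $R$ is $\Q$-Gorenstein.
\item If $\Lambda\in\CM R$, then all Zariski local canonical covers of $R$ are Gorenstein.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The map $\frac1r\tr\colon\Lambda\to R$ splits the inclusion $R\to\Lambda$. Hence $\omega^i$ is a summand of $\nu^i\Lambda\cong\Hom_R(M,\nu^iM)$, which lies in $\add\Lambda$ by stability.\\
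(2) Let $\pp\in\Spec R$. As $\Lambda$ has rank $r^2$, two of $\omega_\pp^0,\dots,\omega_\pp^{r^2}$ are isomorphic by (1) and Lemma \ref{count}. So $\omega_\pp^m$ is free for some $1\le m\le r^2$. Therefore $\omega^{(r^2)!}$ is locally free.\\
(3) The hypotheses pass to affine open subsets, so it suffices to treat a canonical cover $S$ of $R$ itself. By (1), $S\in\add\Lambda\subseteq\CM R$, and Lemma \ref{basic}(3) applies.
\end{proof}

\begin{theorem}\label{bijection}
Let $R$ be $\Q$-CY of index $n$, with a canonical cover $S$.
\begin{enumerate}
\item If a gradable module $N$ gives an NCCR of $S$, then $UN$ gives an NCCR of $R$.
\item If $n$ is invertible in $R$, then $F$ and $U$ induce mutually inverse bijections between $\NCCR R$ and $\NCCR_{\Zn}S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose a grading on $N$. By Lemma \ref{FU}(1), $UN\cong UF(N_0)\cong\bigoplus_{i=0}^{n-1}\nu^iN_0$, which is stable since $\nu^n\cong\mathrm{id}$. By the same lemma $FUN\cong N^{\oplus n}$, which gives an NCCR of $S$. Now apply Theorem \ref{transfer}(2).\\
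(2) If $M$ gives an NCCR of $R$, then it is stable by Lemma \ref{stable}, so the graded module $FM$ gives an NCCR of $S$ by Theorem \ref{transfer}(1). Being additive, $F$ and $U$ therefore induce maps between the two sets. These are mutually inverse, since $\add UFM=\add M$ for stable $M$ and $\add FUN=\add N$ for gradable $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All positive integers are invertible in $R$, so (2) is Theorem \ref{bijection}(2). For (1), Lemma \ref{stable} and Theorem \ref{QGor} show that $R$ is $\Q$-Gorenstein and that its Zariski local canonical covers are Gorenstein. An NCCR of $R$ restricts to one on each nonempty affine open subset, so by (2) each of these covers has an NCCR given by a gradable module.
\end{proof}

\subsection{Variants}\label{complements}
We first remove the hypothesis on the rank from Theorem \ref{QGor}(2). Together with Lemma \ref{stable}, this shows that an NCCR forces the $\Q$-Gorenstein property in every characteristic. Top exterior powers enter here, as in \cite{DITW}, but there is still no need to complete.

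\begin{proposition}\label{any char}
If $R$ has a stable module $M$, then $R$ is $\Q$-Gorenstein.
\end{proposition}

\begin{proof}
Let $r=\rk M$ and $L_i=(\bigwedge^r\nu^iM)^{**}$. Then $L_i=\nu^{ri}L_0$ inside $\bigwedge^r(K\otimes_RM)$, as one sees in codimension one. By stability, $L_i$ is a summand of $(\bigwedge^r(M^{\oplus k}))^{**}$ for some $k$. Now $\bigwedge^r(M^{\oplus k})$ is the sum of the modules $\bigwedge^{a_1}M\otimes\dots\otimes\bigwedge^{a_k}M$ with $\sum a_j=r$, and at most $r$ of the $a_j$ are nonzero. Hence all $L_i$ lie in $\add W$, where $W=(\bigwedge^r(M^{\oplus r}))^{**}$. Put $w=\rk W$. By Lemma \ref{count}, two of $L_0,\dots,L_w$ become isomorphic at any given prime, so $\omega^{r\cdot w!}$ is locally free.
\end{proof}

Replacing $\gl\Gamma_\qq$ by the injective dimension of the left module $\Gamma_\qq$ in the definition of an NCCR defines a \emph{Gorenstein modification} (GM), and the sets $\GM R$ and $\GM_{\Zn}S$. Part (1) below corresponds to \cite[Proposition 1.2]{DITW}.

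\begin{lemma}\label{GM criterion}
Let $0\neq M\in\refl R$.
\begin{enumerate}
\item $M$ gives a GM of $R$ if and only if $M$ is stable and $\End_R(M)\in\CM R$.
\item If $S$ is a canonical cover, then $FM$ gives a GM of $S$ if and only if $\End_S(FM)\in\CM R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the endomorphism ring in question, which we may assume is CM, and put $D=\Hom_R(-,\omega)$. By \eqref{shift}, the lower bound of Lemma \ref{AB} also holds for $\injdim_\Gamma\Gamma$. So, as in Proposition \ref{criterion}, we need only decide when $\injdim_\Gamma\Gamma\le d$ for $R$ local of dimension $d$. By \eqref{shift} and the depth lemma, this happens if and only if $\Ext^1_\Gamma(-,\Gamma)$ vanishes on CM left modules. Dually, it happens if and only if $\Ext^1_\Gamma(D\Gamma,-)$ vanishes on CM right modules. Since a syzygy of $D\Gamma$ is CM, this says that $D\Gamma$ is projective.\\
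(1) The isomorphism $D\Gamma\cong\Hom_R(M,\nu M)$ of \eqref{nu} is right $\Gamma$-linear. By the equivalence in the proof of Proposition \ref{criterion}, this module is projective if and only if $\nu M\in\add M$.\\
(2) The pairing $\Gamma\times\Gamma\to S_1\cong\omega$, $(f,g)\mapsto\tr_S(fg)_1$, is perfect in codimension one. Thus $D\Gamma\cong\Gamma$ is always projective.
\end{proof}

\begin{corollary}\label{GM}
With no assumption on the characteristic, the following hold.
\begin{enumerate}
\item If $M$ gives a GM of $R$, then $R$ is $\Q$-Gorenstein. If also $\rk M$ is invertible in $R$, then all Zariski local canonical covers are Gorenstein.
\item If $\omega^m$ is locally free for some $m>0$ and all Zariski local canonical covers are Gorenstein, then $M=\bigoplus_{i=0}^{m-1}\omega^i$ gives a GM of $R$.
\item If $R$ is $\Q$-CY of index $n$ with a canonical cover $S$, then $F$ and $U$ induce mutually inverse bijections between $\GM R$ and $\GM_{\Zn}S$.
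\end{enumerate}
\end{corollary}

\begin{proof}
(1) Combine Lemma \ref{GM criterion}(1) with Proposition \ref{any char} and Theorem \ref{QGor}(3).\\
(2) Locally $\nu M\cong M$, so $M$ is stable. Each power of $\omega$ is locally a summand of a Gorenstein canonical cover, and so is CM by Lemma \ref{basic}(2). Hence $\End_R(M)\in\CM R$, and Lemma \ref{GM criterion}(1) applies.\\
(3) For stable $M$, the module $\End_S(FM)\cong\Hom_R(M,UFM)$ is CM if and only if $\End_R(M)$ is. By Lemma \ref{GM criterion}, it follows that Theorem \ref{transfer} and Lemma \ref{stable} hold for GMs, with no condition on $n$. The proof of Theorem \ref{bijection} now applies unchanged.
\end{proof}

\begin{remark}
The one remaining assertion of \cite[Theorem 3.7]{DITW} is that, for gradable $N$, local finiteness of global dimension descends from $\End_S(N)$ to $\Lambda=\End_R(M)$, where $M=UN$. To see this, note that $\Gamma=\End_S(FM)$ is a matrix ring over $\End_S(N)$. It is graded by $\Gamma_i=\Hom_R(M,\nu^iM)$, so $\Gamma_0=\Lambda$, and $\Gamma$ is a projective right $\Lambda$-module by stability. A right $\Lambda$-module $X$ is a summand of $X\otimes_\Lambda\Gamma$, whose $\Gamma$-projective resolutions are also $\Lambda$-projective. The same holds after localising, so $\gl\Lambda_\pp\le\gl\Gamma_\pp$ for all $\pp\in\Spec R$.
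\end{remark}

\end{document}
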